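# Vaĭnberg–Brègman projections in spectral duality, and their optimal Hölder exponents on operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostecki proved Pythagorean theorems and continuity of entropic projections on preduals of W\*-algebras and semifinite JBW-algebras. He asked whether the theory extends to base norm spaces in spectral duality. We settle this question for spaces with a faithful finite trace. The $L_p$ spaces are reflexive, strictly convex and smooth, the Mazur maps are homeomorphisms, and both Pythagorean theorems hold. We characterise norm continuity of the left projections and show that it can fail. For W\*-algebras and semifinite JBW-algebras we determine the optimal Hölder exponents of both projections, for all parameter values.

## 1. Introduction

Let $X$ be a reflexive, strictly convex, smooth (that is, Gateaux differentiable) real Banach space. Let $\ell:V\to X$ be a bijection and $0<\beta<1$. Put
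$$\Psi=\beta\|\cdot\|_X^{1/\beta},\qquad \Psi^*=(1-\beta)\|\cdot\|_{X^*}^{1/(1-\beta)} .$$
Then $J=\nabla\Psi$ is a bijection $X\to X^*$ with inverse $\nabla\Psi^*$. With $\ell^*=J\ell$, the extended Vaĭnberg–Brègman information of [K1] is
$$D(\phi,\psi)=\Psi(\ell\phi)+\Psi^*(\ell^*\psi)-\langle\ell\phi,\ell^*\psi\rangle .$$
The additional scale factors used in [K1] do not affect the projections.

Call a nonempty $C\subset V$ *left admissible* if $\ell C$ is closed and convex, and *right admissible* if $\ell^*C$ is. The *Pythagorean theorems* assert that $D(\cdot,\phi)$, respectively $D(\phi,\cdot)$, has a unique minimiser $\overleftarrow{\mathfrak P}_C\phi$, respectively $\overrightarrow{\mathfrak P}_C\phi$, on such a set. This minimiser is the unique $u\in C$ satisfying, for all $\omega\in C$,
$$D(\omega,u)+D(u,\phi)\le D(\omega,\phi),\quad\text{respectively}\quad D(\phi,u)+D(u,\omega)\le D(\phi,\omega).$$
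Equality holds if $\ell C$, respectively $\ell^*C$, is affine.

### Previous results

Let $V$ be the predual of a W\*-algebra or of a semifinite JBW-algebra, and let $\ell=\ell_\gamma:V\to L_{1/\gamma}$ be the Mazur map, $0<\gamma<1$. Extending work of Jenčová [J], Kostecki [K1, Props. 3.2, 3.7] proved the Pythagorean theorems and norm continuity of left projections. In the Jordan case, continuity was proved on the positive part of the unit ball. In [K2] he obtained Hölder estimates by carrying estimates in $L_{1/\gamma}$ through the Mazur maps.

Beyond Jordan algebras, [K1] treats generalised spin factors, using a different embedding. For general spaces in spectral duality, [K1, Remark 3.8] lists four statements to be proved:

1. The $L_p$ functional is a norm.
2. $L_p$ is reflexive, smooth and strictly convex.
3. $L_p$ is Fréchet smooth and has the Radon–Riesz property.
4. The Mazur map is norm continuous.

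Statement 1 follows from Tikhonov's work [T3]; see [K1, Prop. 3.9]. Tikhonov also proved existence and uniqueness of the spectral decomposition of elements of $V$ relative to a trace, and introduced an $L_p$-type scale in $V$ [T1, T2]. Statements 2–4 are left open in [K1]. The recent paper [Ar] concerns complex $L_p$ spaces over Jordan algebras.

### New results

Write $t^{[r]}=\operatorname{sgn}(t)|t|^r$ and $p'=p/(p-1)$. Section 2 defines observables $a$, their norms $\|a\|_p$, and the functional $\hat a\in V$ with density $a$. The map $a\mapsto\hat a$ is nonlinear in general, so there are two scales of spaces:

- $L_p$ is the completion of $(A,\|\cdot\|_p)$.
- $V_p=\{\hat a:\|a\|_p<\infty\}$, with norm $\|a\|_p$. By Tikhonov's theorem, $V_1=V$.

**Theorem 1.** Let $V$ and $A=V^*$ be in spectral duality, with a faithful finite trace.

**(a)** For $1<p<\infty$, the spaces $L_p$ and $V_p$ are reflexive, strictly convex and smooth, and $L_p^*=V_{p'}$.

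**(b)** For $1\le p,q<\infty$, the map $a\mapsto a^{[p/q]}$ induces norm homeomorphisms $L_p\to L_q$ and $V_p\to V_q$.

**(c)** Let $\beta,\gamma\in(0,1)$ and let $\ell:V\to V_{1/\gamma}$ be the map in (b). Both Pythagorean theorems hold on all of $V$.

**(d)** The left projections onto all left admissible sets are norm continuous if and only if $V_{1/\gamma}$ is Fréchet smooth and has the Radon–Riesz property. In that case all right projections are norm continuous too.

**(e)** There is an example in which every $L_p$ and $V_p$, $1<p<\infty$, lacks both properties in (d).

Thus statements 2 and 4 hold and statement 3 fails. Here "trace" means Alfsen–Shultz trace. Parts (a)–(d) therefore cover the finite Berdikulov traces of [K1, Def. 3.10], which are Alfsen–Shultz traces (see the proof of [K1, Prop. 3.9]). We do not treat infinite traces on general order unit spaces.

**Theorem 2.** Let $V$ be the predual of a W\*-algebra or of a semifinite JBW-algebra, let $\beta,\gamma\in(0,1)$, and let $\ell=\ell_\gamma$. Put $\sigma=\gamma(1-\beta)/\beta$ and
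$$\eta_L=\frac{\min\{1-\gamma,\sigma\}}{\max\{1,\,2-2\gamma,\,\sigma\}},\qquad \eta_R=\min\{\gamma,\tfrac12\}.$$
Suppose that $\|\phi\|,\|\psi\|\le R$, and that $C$ is left (respectively right) admissible and contains an element of norm at most $R$. Then
$$\|\overleftarrow{\mathfrak P}_C\phi-\overleftarrow{\mathfrak P}_C\psi\|\le c\|\phi-\psi\|^{\eta_L},\qquad 
\|\overrightarrow{\mathfrak P}_C\phi-\overrightarrow{\mathfrak P}_C\psi\|\le c\|\phi-\psi\|^{\eta_R},$$
respectively, where $c$ depends only on $\beta,\gamma,R$. For every $(\beta,\gamma)$ both exponents are optimal, already for positive functionals on $\ell_\infty^4$.

For $\beta=\gamma$ we get $\eta_L=\min\{1-\gamma,\frac12\}$. To compare, take $\beta=\gamma<\frac12$. Composing the Mazur estimates with the estimate given by the moduli of convexity and smoothness of $L_{1/\gamma}$ yields the left exponent $\gamma^2/(1-\gamma)$. No such composition can exceed $\gamma$, the exponent of $\ell_\gamma$ itself. The true exponent is $\frac12$. For some other parameters the composition already attains our exponent, and there the new assertion is optimality.

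Theorem 1 rests on the following structural result.

**Theorem 3.** Under the hypotheses of Theorem 1, let $\tau$ be the trace.

**(a)** For all projective units $e,u$, we have $\tau(e\vee u)+\tau(e\wedge u)=\tau(e)+\tau(u)$.

**(b)** If $e_1+\dots+e_n=1$ are projective units, their compressions satisfy
$$\mathrm{id}_A=\sum_iP_{e_i}+\sum_{i<j}(P_{e_i+e_j}-P_{e_i}-P_{e_j}).$$

Part (b) says that Sorkin's third-order interference [S] vanishes. This property is assumed as an axiom in [N, BMU]. For finite-dimensional strongly symmetric spectral state spaces it follows from the classification in [BH]. We assume neither symmetry nor finite dimension.

## 2. Preliminaries

In Sections 2–5, $V$ is a radially compact base norm Banach space in spectral duality with $A=V^*$. We use the following standard facts ([AS1]; [AS2, Chs. 7–8]).

**(S1)** The projective units form a complete orthomodular lattice $\mathcal P$ in the order of $A$, with $e^\perp=1-e$. If $e\le u^\perp$, then $e\vee u=e+u$. Monotone sequences in $\mathcal P$ converge weak\* to their lattice limits.

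**(S2)** Each $e\in\mathcal P$ has a compression $P_e$, a positive weak\*-continuous projection with $P_e1=e$. Also $P_1=\mathrm{id}$. If $e,u$ are partial sums of one finite orthogonal family, then $P_eP_u=P_{e\wedge u}$, and $e\wedge u$ is the sum of their common terms.

**(S3)** For $e,u\in\mathcal P$, we have $P_eu=0$ if and only if $u\le e^\perp$. If $\rho\in V^+$ and $\rho(e^\perp)=0$, then $\rho P_e=\rho$. Every $\rho\in V$ can be written $\rho_+-\rho_-$ with $\rho_\pm\ge0$ and $\|\rho\|=\rho_+(1)+\rho_-(1)$.

**(S4)** An *observable* $a$ is a weak\* countably additive $\mathcal P$-valued Borel measure $E_a$ on $\mathbb R$ with $E_a(\mathbb R)=1$. Integration identifies the compactly supported observables with the elements of $A$. The observable $f(a)$ is the image measure under $f$. Every decreasing family $(e_\lambda)$ in $\mathcal P$ with supremum $1$ and infimum $0$ determines an observable with $E_a(\lambda,\infty)\le e_\lambda\le E_a[\lambda,\infty)$.

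For $y\in A^+$ put $s(y)=E_y(0,\infty)$. Since $\varepsilon E_y(\varepsilon,\infty)\le y\le\|y\|s(y)$,
$$P_ey=0\iff s(y)\le e^\perp. \tag{1}$$

A *trace* is a $\tau\in V^+$ with $\tau=\tau(P_e+P_{e^\perp})$ for all $e\in\mathcal P$. We assume that $\tau$ is faithful and $\tau(1)=1$. By (S2), $\tau_e:=\tau P_e$ is additive on orthogonal projective units, and $\|\tau_e\|=\tau(e)$.

For an observable $a$, put $\mu_a=\tau\circ E_a$ and $\|a\|_p^p=\int|t|^p\,d\mu_a$. Let $\mathcal L_p$ be the set of observables with $\|a\|_p<\infty$. For $a\in\mathcal L_1$ define
$$\hat a=\int t\,\tau_{E_a(dt)}\in V .$$
Evaluating at $\operatorname{sgn}a$ shows that $\|\hat a\|=\|a\|_1$.

### Couplings

For observables $a,b$, the positive bimeasure $(S,T)\mapsto\tau_{E_b(T)}(E_a(S))$ extends to a Borel probability measure $m_{a,b}$ on $\mathbb R^2$ with marginals $\mu_a,\mu_b$. This is the analogue of the coupling used in Klein's trace inequality; for trace inequalities in the present setting see [T3]. For bounded $f$ and $g\in L^1(\mu_b)$,
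$$\widehat{g(b)}(f(a))=\iint f(s)g(t)\,dm_{a,b}(s,t). \tag{2}$$
Moreover,
$$m_{a,b}\text{ is concentrated on the diagonal}\ \Longrightarrow\ a=b. \tag{3}$$
Indeed, $m_{a,b}(S\times S^c)=0$ gives $E_a(S)\le E_b(S)$ by faithfulness and (S3), and the same applies to $S^c$.

By (2) and Hölder's inequality, for $x\in A$ and $1\le p<\infty$,
$$\|x\|_p=\max\{\hat b(x):b\in A,\ \|b\|_{p'}\le1\}. \tag{4}$$
The maximum is attained at a multiple of $x^{[p-1]}$. Hence $\|\cdot\|_p$ is a weak\* lower semicontinuous norm on $A$.

For any observable $a$, the map $f\mapsto f(a)$ extends from bounded functions to a linear isometry $L^p(\mu_a)\to L_p$. For $a\in\mathcal L_p$, let $\iota a\in L_p$ be the image of the identity function. For $b\in\mathcal L_{p'}$ (with $\mathcal L_\infty=A$), the functional $\hat b$ extends to $L_p$, and $\hat b(\iota a)=\iint st\,dm_{a,b}$.

**Lemma 4.**

(i) If $F:\mathbb R\to\mathbb R$ is a nondecreasing difference of convex functions and $a\le b$ in $A$, then $\tau F(a)\le\tau F(b)$.

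(ii) The set $I=\{\rho\in V:0\le\rho\le\tau\}$ is weakly compact, and $\max_{\rho\in I}\rho(a)=\tau(a_+)$ for $a\in A$.

*Proof.* (i) For convex $F$ with right derivative $F'$, formula (2) gives
$$\tau F(y)\ge\tau F(x)+\widehat{F'(x)}(y-x)\qquad(x,y\in A).$$
With $h=b-a$, the function $t\mapsto\tau F(a+th)$ therefore has the subgradient $\widehat{F'(a+th)}(h)$ at every $t$. Hence
$$\tau F(b)-\tau F(a)=\int_0^1\widehat{F'(a+th)}(h)\,dt .$$
This identity is linear in $F$. Its integrand is nonnegative when $F'\ge0$ and $h\ge0$.

(ii) For $\rho\in I$ we have $\rho(a)\le\rho(a_+)\le\tau(a_+)$, with equality at $\rho=\tau_{E_a(0,\infty)}$. So every element of $V^*$ attains its supremum on the closed bounded convex set $I$. James's theorem gives weak compactness. ∎

## 3. Proof of Theorem 3

### Part (a)

The argument is modelled on Cauchy interlacing. Put $y=P_eu^\perp$ and $b_n=u^\perp-ne^\perp$. Fix $0<\varepsilon<1$ and let $F(t)=t_+-(t-\varepsilon)_+$. By Lemma 4,
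$$\tau F(b_n)\le\tau F(u^\perp)=\varepsilon\tau(u^\perp),\qquad \tau((b_n)_+)\ge\tau_e(b_n)=\tau(y).$$

Choose $\rho_n\in I$ with $\rho_n(b_n-\varepsilon)=\tau((b_n-\varepsilon)_+)$. This number is nonnegative, so $\rho_n(e^\perp)\le1/n$. Pass to a subsequence converging weakly to some $\rho\in I$. Then $\rho(e^\perp)=0$, so $\rho=\rho P_e$, and
$$\limsup_n\tau((b_n-\varepsilon)_+)\le\rho(u^\perp-\varepsilon)=\rho(y-\varepsilon)\le\tau((y-\varepsilon)_+).$$
Together these inequalities give $\tau F(y)\le\varepsilon\tau(u^\perp)$. Divide by $\varepsilon$ and let $\varepsilon\to0$ to obtain $\tau(s(y))\le\tau(u^\perp)$.

By (1), $s(y)\le e$. The projective unit $k=e-s(y)$ satisfies $P_ku^\perp=P_ky=0$, so $k\le e\wedge u$. Thus
$$\tau(e\wedge u)\ge\tau(e)+\tau(u)-1 .$$
Taking complements gives $\tau(e\vee u)\le\tau(e)+\tau(u)$ for all $e,u$. Apply this to $e\vee u=e\vee(u-e\wedge u)$ to get "$\le$" in (a). That inequality, applied to $e^\perp,u^\perp$, gives "$\ge$".

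### Part (b)

**Claim.** Let $e_1,e_2,e_3\in\mathcal P$ be orthogonal with sum $u$. If $w\in A$ and $P_{u-e_i}w=0$ for $i=1,2,3$, then $P_uw=0$.

Replace $w$ by $P_uw$, and put $d_\pm=s(w_\pm)$. Since $w\le P_uw_+$,
$$\tau(w_+)=\tau_{d_+}(w)\le\tau(P_uw_+).$$
So $P_{u^\perp}w_+=0$ and $d_+\le u$. Likewise $d_-\le u$. Define
$$k_0=u-d_+-d_-,\qquad k_i=k_{i-1}\vee e_i,\qquad x_i=e_i-e_i\wedge k_{i-1},\qquad c=x_1+x_2+x_3 .$$
Then $k_i=k_{i-1}\vee x_i$ and $k_3=u$. By (a), $\tau(x_i)=\tau(k_i)-\tau(k_{i-1})$. Consequently
$$c\vee k_0=u,\qquad \tau(c)=\tau(d_+)+\tau(d_-),\qquad c\wedge k_0=0,$$
where the last equality uses (a) again.

Let $c_+=c\wedge(k_0+d_+)$. By (a), $\tau(c_+)=\tau(d_+)$. Fix $i$ and put $z=c_+\wedge(c-x_i)$. Since $z\le u-e_i$, we have $P_zw=0$. Since $z\le d_-^\perp$, we have $P_zw_-=0$. Hence $P_zw_+=0$, and $z\le d_+^\perp$ by (1). It follows that $z\le c\wedge k_0=0$.

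Now (a) gives $\tau(c_+)+\tau(c-x_i)\le\tau(c)$, that is, $\tau(d_+)\le\tau(x_i)$. Summing over $i$ gives $3\tau(d_+)\le\tau(c)$. In the same way, $3\tau(d_-)\le\tau(c)$. Adding these, $3\tau(c)\le2\tau(c)$. So $d_\pm=0$ and $w=0$, which proves the claim.

Put $\Pi_{ii}=P_{e_i}$, and $\Pi_{ij}=P_{e_i+e_j}-P_{e_i}-P_{e_j}$ for $i<j$. For $S\subset\{1,\dots,n\}$, let $P_S$ be the compression of $\sum_{i\in S}e_i$. By (S2), $P_S\Pi_{ij}$ equals $\Pi_{ij}$ if $i,j\in S$, and is $0$ otherwise.

Given $x\in A$, the element $w=x-\sum_{i\le j}\Pi_{ij}x$ therefore satisfies $P_Sw=0$ whenever $|S|\le2$. A larger $S$ can be split into three nonempty parts, so the claim and induction give $P_Sw=0$ for all $S$. Hence $w=0$. ∎

In particular,
$$P_S=\sum_{i\le j,\ i,j\in S}\Pi_{ij}. \tag{5}$$

## 4. Continuity of the functional calculus

We treat both scales together. For $a,b\in\mathcal L_1$ use the following notation.

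| | space $Z_p$ | $\pi(a)$ | coupling $n(S\times T)$ |
|---|---|---|---|
| Case L | $L_p$ | $\iota a$ | $m_{b,a}(T\times S)$ |
| Case V | $V_p$ | $\hat a$ | $m_{a,b}(S\times T)$ |

Put $\delta(a,b)=\|\pi(a)-\pi(b)\|$, with the norm of $L_1$ or of $V$. In both cases $f\mapsto\pi(f(a))$ is a linear isometry on $L^1(\mu_a)$.

Let $G(t)=\sqrt{1+t^2}$ and $\kappa=G'$. The function $\kappa$ is a homeomorphism $\mathbb R\to(-1,1)$.

**Lemma 5.** For $a,b\in\mathcal L_1$,
$$\iint\frac{(t-s)^2}{G(s)^2G(t)}\,dn(s,t)\le4\delta(a,b).$$
In particular, $\pi$ is injective by (3).

*Proof.* Since $G(s)^2G(t)^2-(1+st)^2=(t-s)^2$,
$$\Delta(s,t):=G(t)-G(s)-\kappa(s)(t-s)=\frac{G(s)G(t)-1-st}{G(s)}\ge\frac{(t-s)^2}{2G(s)^2G(t)} .$$
By (2),
$$\iint\Delta\,dn=\int G\,d\mu_b-\int G\,d\mu_a-E,$$
where $E=\widehat{\kappa(a)}(\iota b-\iota a)$ in Case L and $E=(\hat b-\hat a)(\kappa(a))$ in Case V. In both cases $|E|\le\delta(a,b)$. Exchanging $a$ and $b$ and using $\Delta\ge0$ shows that $\int G\,d\mu_b-\int G\,d\mu_a\le\delta(a,b)$. Hence $\iint\Delta\,dn\le2\delta(a,b)$. ∎

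**Proposition 6.** For $f(t)=1/(1+t^2)$ and $a,b\in\mathcal L_1$,
$$\delta(f(a),f(b))\le32\,\delta(a,b)+64\sqrt{(1+\|b\|_1)\,\delta(a,b)} .$$

*Proof.* Theorem 3 lets us imitate the Daletskiĭ–Kreĭn formula without a product. By approximation, we may assume that $a=\sum_is_ie_i$ and $b=\sum_lt_lu_l$ are finite spectral decompositions. For a real symmetric kernel $k$, put
$$M_k=\sum_{i\le j}k(s_i,s_j)\Pi_{ij}.$$
These operators act on $(A,\|\cdot\|_1)$ in Case L, and by composition on $V$ in Case V.

*Step 1: a multiplier bound.* Let $z$ be a positive element of the relevant space, and identify indices $i$ with the points $s_i$. The set function $\nu_z(S)=\|P_Sz\|$ equals $\tau_{E_a(S)}(z)$ or $z(E_a(S))$. It is therefore a measure of mass $\|z\|$. By (5),
$$M_{1_S\otimes1_T+1_T\otimes1_S}=P_{S\cup T}+P_{S\cap T}-P_{S\setminus T}-P_{T\setminus S}.$$
The image of $z$ under this operator has norm at most $2\nu_z(S\cup T)\le2\nu_z(S)+2\nu_z(T)$. Integrating over level sets gives, for $g,h\ge0$,
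$$\|M_{g\otimes h+h\otimes g}z\|\le2\|h\|_\infty\int g\,d\nu_z+2\|g\|_\infty\int h\,d\nu_z .$$
A complex function $c$ can be written $\sum_{j=0}^3\mathrm i^jg_j$ with $0\le g_j\le|c|$. Expanding $c\otimes c$ gives, for $\zeta\in\mathbb C$,
$$\|M_{\operatorname{Im}(\zeta c\otimes c)}z\|\le32\,|\zeta|\,\|c\|_\infty\int|c|\,d\nu_z. \tag{6}$$
Every element is a difference of two positive elements whose norms add up to its norm. So this multiplier has operator norm at most $32|\zeta|\|c\|_\infty^2$.

*Step 2: an expansion.* Let $r(t)=1/(t-\mathrm i)$, so that $f=\operatorname{Im}r$. Put $c_t(s)=(t-s)r(s)$. Two applications of the resolvent identity give
$$r(t)=r(s)-r(s)r(s')(t-s)+r(t)c_t(s)c_t(s').$$
Set $(s,s',t)=(s_i,s_j,t_l)$ and take imaginary parts. Multiply by $\Pi_{ij}\pi(u_l)$ and sum over $l$ and $i\le j$. For every function $g$ we have $g(s_i)\Pi_{ij}\pi(1)=\Pi_{ij}\pi(g(a))$, both sides being zero when $i\ne j$. Theorem 3(b) therefore yields
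$$\pi(f(b))-\pi(f(a))=-M_{\operatorname{Im}(r\otimes r)}\big(\pi(b)-\pi(a)\big)+\sum_lM_{\operatorname{Im}(r(t_l)c_{t_l}\otimes c_{t_l})}\pi(u_l).$$

The first term has norm at most $32\delta(a,b)$. Since $|t-s|\le G(t)G(s)$, we have $|r(t)|\|c_t\|_\infty\le1$. Also $\nu_{\pi(u_l)}(S)=n(S\times\{t_l\})$. By (6), Cauchy–Schwarz and Lemma 5, the sum has norm at most
$$32\iint\frac{|t-s|}{G(s)}\,dn\le32\Big(4\delta(a,b)\int G\,d\mu_b\Big)^{1/2}.$$
Finally, $\int G\,d\mu_b\le1+\|b\|_1$. ∎

**Corollary 7.** For every bounded continuous $f$, the map $a\mapsto f(a)$ is uniformly $\delta$-continuous on $\|\cdot\|_1$-bounded subsets of $\mathcal L_1$.

*Proof.* The functions with this property form a uniformly closed vector space, invariant under affine changes of variable. By Proposition 6 it contains all Poisson kernels. Their span is dense in $C_0(\mathbb R)$, because a finite measure with zero Poisson integral vanishes.

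For general $f$, choose $g\in C_0(\mathbb R)$ equal to $f$ on $[-N,N]$, with $|f-g|\le\|f\|_\infty$. Then $\delta(f(a),g(a))\le\|f\|_\infty\|a\|_1/N$. Let $N\to\infty$. ∎

## 5. Proof of Theorem 1

Let $T_N(t)=\max\{-N,\min\{t,N\}\}$, and let $B_A$, $B_V$ be the unit balls of $A$, $V$.

**Lemma 8.** The map $\iota:\mathcal L_p\to L_p$ is bijective for $1\le p<\infty$.

*Proof.* Injectivity follows from Lemma 5 after composing with the natural contraction $L_p\to L_1$.

We first show that for $y\in A$,
$$\|y-T_N(y)\|_p=\operatorname{dist}_p(y,NB_A). \tag{7}$$
Put $w=y-T_N(y)$ and $g=w^{[p-1]}$. Then $\hat g(y)=\|w\|_p^p+N\|g\|_1$. For $z\in NB_A$ it follows that
$$\|w\|_p^p\le\hat g(y-z)\le\|w\|_p^{p-1}\|y-z\|_p ,$$
which proves (7).

Now let $a_n\in A$ converge to $x\in L_p$. By Corollary 7, $\kappa(a_n)$ is $\|\cdot\|_1$-Cauchy. Let $c\in B_A$ be a weak\* cluster point. By lower semicontinuity, $\|\kappa(a_n)-c\|_1\to0$. Corollary 7 then gives $F(\kappa(a_n))\to F(c)$ in $L_1$ for every $F\in C[-1,1]$.

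Choose $F$ with $F(\kappa(t))=|T_N(t)|^p$. We obtain $\tau F(c)\le\|x\|_p^p$ for every $N$. Hence $E_c(\{-1,1\})=0$ and $a:=\kappa^{-1}(c)\in\mathcal L_p$.

Similarly, $T_N(a_n)\to T_N(a)$ in $L_1$. These elements are uniformly bounded, so they also converge in $L_p$. By (7), $\|x-T_N(a)\|_p=\operatorname{dist}_p(x,NB_A)$, which tends to $0$ as $N\to\infty$. So $x=\iota a$. ∎

The next lemma is Tikhonov's decomposition [T1, T2]. We include a proof in our notation.

**Lemma 9.** The map $a\mapsto\hat a$ is a bijection $\mathcal L_1\to V$.

*Proof.* Injectivity is Lemma 5. Fix $\rho\in V$. For $\lambda\in\mathbb R$, decompose $\omega=\rho-\lambda\tau=\omega_+-\omega_-$ as in (S3). Choose $x\in B_A$ with $\omega(x)=\|\omega\|$ and put $e_\lambda=E_x(0,\infty)$.

We have $\omega_+(1-x)=\omega_-(1+x)=0$, so $\omega_+(e_\lambda^\perp)=\omega_-(e_\lambda)=0$. By (S3),
$$(\rho-\lambda\tau)P_{e_\lambda}\ge0\ge(\rho-\lambda\tau)P_{e_\lambda^\perp},\qquad\rho=\rho(P_{e_\lambda}+P_{e_\lambda^\perp}). \tag{8}$$
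Moreover, $e_\lambda$ maximises $\rho-\lambda\tau$ on the order interval $[0,1]$ of $A$. For $\lambda<\mu$, it follows that
$$(\rho-\mu\tau)(e_\mu)=(\rho-\mu\tau)(P_{e_\lambda}e_\mu+P_{e_\lambda^\perp}e_\mu)\le(\rho-\mu\tau)(e_\mu)-(\mu-\lambda)\tau(P_{e_\lambda^\perp}e_\mu).$$
Hence $e_\mu\le e_\lambda$. For $\lambda>0$, (8) bounds both $\tau(e_\lambda)$ and $\tau(e_{-\lambda}^\perp)$ by $\|\rho\|/\lambda$. So (S4) provides an observable $a$.

Take a grid $(\lambda_k)_{k\in\mathbb Z}$ of step $\varepsilon$ avoiding the atoms of $\mu_a$, and put $u_k=e_{\lambda_k}-e_{\lambda_{k+1}}$. By (8), (S2) and the bound $\|\rho P_e\|\le(\rho_++\rho_-)(e)$,
$$\rho=\sum_k\rho P_{u_k}\ \text{ (absolutely convergent)},\qquad\lambda_k\tau_{u_k}\le\rho P_{u_k}\le\lambda_{k+1}\tau_{u_k}.$$
Thus $a\in\mathcal L_1$ and $\|\rho-\hat a\|\le\varepsilon$. Since $\varepsilon$ is arbitrary, $\rho=\hat a$. ∎

### Part (a)

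Let $W$ be the closed convex hull in $V$ of $\{\hat b:b\in A,\ \|b\|_{p'}\le1\}$. Truncating $b$ shows that
$$W\subset N(I-I)+N^{1-p'}B_V\qquad\text{for every }N .$$
By Lemma 4(ii) and Grothendieck's criterion, $W$ is weakly compact. It is therefore weak\* closed in $A^*$.

Let $\omega\in L_p^*$ have norm $1$. By (4) and Hahn–Banach, $\omega|_A\in W\subset V$. Lemma 9 gives $\omega=\hat b$ for some $b\in\mathcal L_1$. Testing on $b^{[p'-1]}1_{[-N,N]}(b)$ gives $\|b\|_{p'}\le1$, and Hölder's inequality gives the reverse inequality. Hence $L_p^*=V_{p'}$ isometrically.

For $a\in\mathcal L_p$ with $\|a\|_p=1$,
$$1-\hat b(\iota a)=\iint\Big(\frac{|s|^p}{p}+\frac{|t|^{p'}}{p'}-st\Big)\,dm_{a,b}.$$
By the equality case of Young's inequality and (3), this vanishes exactly when $b=a^{[p-1]}$. In view of Lemma 8, every unit functional attains its norm at exactly one unit vector, and every unit vector has exactly one norming functional. So $L_p$ is strictly convex, smooth and, by James's theorem, reflexive. Its dual has the same three properties.

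### Part (b)

Suppose that $\pi(a_n)\to\pi(a)$ in $Z_p$, and hence in $Z_1$. Let $f$ be bounded and continuous. Corollary 7 gives $\pi(f(a_n))\to\pi(f(a))$ in $Z_1$. In particular, $\int f\,d\mu_{a_n}\to\int f\,d\mu_a$.

The difference $\pi(f(a_n))-\pi(f(a))$ equals $\pi(c_n)$ with $|c_n|\le2\|f\|_\infty$. This is clear in Case L. In Case V the difference lies between $\pm2\|f\|_\infty\tau$, and one tests it on the spectral projections of $c_n$. Therefore $\|c_n\|_q\to0$, and the convergence holds in $Z_q$.

Apply this to $f_N(t)=T_N(t^{[p/q]})$. The tails satisfy
$$\|\pi(a_n^{[p/q]})-\pi(f_N(a_n))\|_{Z_q}^q\le\|a_n\|_p^p-\int\min\{|t|^p,N^q\}\,d\mu_{a_n}.$$
The right side converges to $\int(|t|^p-N^q)_+\,d\mu_a$. This limit also bounds the corresponding tail for $a$, and it tends to $0$ as $N\to\infty$. So the Mazur map is continuous. Exchanging $p$ and $q$ gives continuity of its inverse.

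### Part (c)

By (a) and (b), the standard variational argument applies with $X=V_{1/\gamma}$. The function $\Psi-\langle\cdot,\ell^*\phi\rangle$ is continuous, coercive and strictly convex. It has a unique minimiser $\ell u$ on $\ell C$, characterised by
$$\langle\ell\omega-\ell u,\ \ell^*\phi-\ell^*u\rangle\le0\qquad(\omega\in C). \tag{9}$$
Equality holds if $\ell C$ is affine. The left side of (9) equals $D(\omega,u)+D(u,\phi)-D(\omega,\phi)$.

The same argument in $X^*$ characterises the right projection by
$$\langle\ell\phi-\ell u,\ \ell^*\omega-\ell^*u\rangle\le0\qquad(\omega\in C). \tag{10}$$
The left side of (10) equals $D(\phi,u)+D(u,\omega)-D(\phi,\omega)$.

### Part (d)

Since $\ell$ is a homeomorphism, we may work in $X$. For reflexive, strictly convex, smooth $X$, the following are classically equivalent: $J$ is norm continuous; $X$ is Fréchet smooth; $X^*$ has the Radon–Riesz property. So the two conditions in (d) together say that $J$ is a homeomorphism.

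Under these conditions, left projections onto closed convex sets are norm continuous by [Re, Cor. 4.4]. The map $J$ conjugates right projections on $X$ to left projections on $X^*$, so these are continuous too.

Conversely, suppose that all left projections are continuous. Both $J$ and $J^{-1}$ are always continuous at $0$.

*Continuity of $J$.* Let $y_n\to y\ne0$, and put $\xi=Jy$ and $K=\ker\xi$. The projection of $y$ onto $K$ is $0$. The projection $x_n$ of $y_n$ satisfies
$$\|x_n\|^{1/\beta-1}=\|Jy_n|_K\|=\operatorname{dist}(Jy_n,\mathbb R\xi).$$
So $Jy_n=c_n\xi+o(1)$ for some scalars $c_n$. Pairing with $y_n$ shows that $c_n\to1$.

*Continuity of $J^{-1}$.* Let $Jz_n\to Jz=\xi\ne0$. Then $\langle z_n,\xi\rangle=\|z_n\|^{1/\beta}+o(1)\to\langle z,\xi\rangle$. So there are $c_n\to1$ with $c_nz_n\in K:=z+\ker\xi$. Put $y_n=J^{-1}(J(c_nz_n)-\xi)$, which tends to $0$. By (9), the projections of $y_n$ and $0$ onto $K$ are $c_nz_n$ and $z$. Hence $z_n\to z$.

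### Part (e)

Let $Y$ be $\ell_2(\mathbb N_0)$, renormed to have unit ball
$$\Big\{x:\sum_{n\ge0}4^{-n}x_n^2+(\|x\|_2-2)_+^2\le1\Big\}.$$
The defining function is even, strictly convex and $C^1$. The ball lies between the Hilbert balls of radii $1$ and $3$. So $Y$ is reflexive, strictly convex and smooth.

For the standard basis $(b_n)$ and $n\ge1$, we have $\|b_0+b_n\|_Y=\sqrt{1+4^{-n}}\to1=\|b_0\|_Y$. But $b_0+b_n\to b_0$ weakly and not in norm. Hence $Y$ lacks the Radon–Riesz property, and $Y^*$ is not Fréchet smooth.

Let $H=Y\oplus_2Y^*$ and $A=\mathbb R\oplus H$, with $(t,x)\ge0$ if and only if $t\ge\|x\|$. Since $H$ is reflexive, strictly convex and smooth, $A$ is in spectral duality with its predual ([BO]; [JP, Thm. 6.6]). Its nontrivial projective units are $e=\frac12(1,y)$ with $\|y\|=1$. Their compressions are $P_e(t,x)=(t+\langle x,y^*\rangle)e$, where $y^*$ norms $y$. So $\tau(t,x)=t$ is a faithful trace.

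The element $(0,x)$ has spectrum $\{\pm\|x\|\}$, so $H$ embeds isometrically in every $L_p$. Both properties in (d) pass to subspaces, so $L_p$ has neither. By duality, $V_p$ has neither. ∎

## 6. Proof of Theorem 2

Now $L_p$ is the Haagerup space [Te] or the nonassociative space [I], and $V=L_1$. The pairing is $\operatorname{Re}\operatorname{tr}(y^*x)$ or $\tau(x\circ y)$. For $\phi=w|\phi|$ write $\phi^{[\theta]}=w|\phi|^\theta$, and for $\phi\neq0$ write $\bar\phi=\phi/\|\phi\|_1$. Define
$$T_{\theta,\nu}\phi=\|\phi\|_1^\nu\,\bar\phi^{[\theta]},\qquad T_{\theta,\nu}0=0 .$$
Then $\ell=T_{\gamma,\gamma}$ and $\ell^*=T_{1-\gamma,\sigma}$. The inequalities (9) and (10) hold as before. Implicit constants depend only on the exponents and on $R$.

The idea is to measure the distance between projections in the Hellinger metric instead of the norm of $L_{1/\gamma}$.

**Lemma 10.** Let $\phi,\psi\in L_1$ be unit vectors, let $h=\|\phi^{[1/2]}-\psi^{[1/2]}\|_2$, and let $0<\theta\le1$. Then
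$$\|\phi^{[\theta]}-\psi^{[\theta]}\|_{1/\theta}\lesssim\min\big\{\|\phi-\psi\|_1^\theta,\ h^{\min\{1,2\theta\}}\big\}. \tag{11}$$
If $\theta<1$, then also
$$1-\langle\phi^{[\theta]},\psi^{[1-\theta]}\rangle\gtrsim h^2. \tag{12}$$

*Proof.* Consider first a W\*-algebra. Ricard [Ri] proved that for $1\le p,q<\infty$ the Mazur map $L_p\to L_q$ is $\min\{1,p/q\}$-Hölder on the unit ball, with a constant depending only on $p,q$. The cases $p=1$ and $p=2$ give (11).

For (12), write $\phi=w|\phi|$ and $\psi=w'|\psi|$. The function
$$F(z)=\operatorname{tr}(w'^*w|\phi|^z|\psi|^{1-z})$$
is holomorphic on $0<\operatorname{Re}z<1$ [Te, Ch. II], and $|F|\le1$ by Hölder's inequality. Harnack's inequality for the nonnegative harmonic function $1-\operatorname{Re}F$ gives
$$1-\operatorname{Re}F(\theta)\gtrsim1-\operatorname{Re}F(\tfrac12)=h^2/2 .$$

For a semifinite JBW-algebra we use Ayupov's two-generator reduction, as in [K1, Prop. 3.6]. By spectral truncation and normalisation, it suffices to treat bounded $\phi,\psi$ supported under a projection $e$ of finite trace. By the Shirshov–Cohn theorem, $\phi,\psi,e$ generate a reversible JW-algebra with unit $e$. Its trace extends to a faithful normal trace on the enveloping von Neumann algebra [Ay]. All quantities in (11) and (12) are unchanged in that algebra, so the W\* case applies. ∎

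### Upper bounds

Let $u,v\in L_1$ with $s=\|u\|_1\ge t=\|v\|_1$ and $s>0$. If $v=0$, set $\bar v=\bar u$. Define
$$\varrho=1-t/s+\|\bar u^{[1/2]}-\bar v^{[1/2]}\|_2\le3 .$$
Since $s^\nu-t^\nu\lesssim s^\nu(1-t/s)$, estimate (11) gives
$$\|T_{\theta,\nu}u-T_{\theta,\nu}v\|_{1/\theta}\lesssim s^\nu\varrho^{\min\{1,2\theta\}},\qquad\text{in particular }\ \|u-v\|_1\lesssim s\varrho. \tag{13}$$
Put $d=\|u-v\|_1\le2s$. Then $1-t/s\le d/s$ and $\|\bar u-\bar v\|_1\le2d/s$. So (11) also gives, on bounded sets,
$$\|T_{\theta,\nu}u-T_{\theta,\nu}v\|_{1/\theta}\lesssim s^\nu(d/s)^\theta\lesssim d^{\min\{\theta,\nu\}}. \tag{14}$$

The quantity $\Sigma=\langle\ell u-\ell v,\ell^*u-\ell^*v\rangle$ equals
$$(s^\gamma-t^\gamma)(s^\sigma-t^\sigma)+s^\gamma t^\sigma\big(1-\langle\bar u^{[\gamma]},\bar v^{[1-\gamma]}\rangle\big)+t^\gamma s^\sigma\big(1-\langle\bar v^{[\gamma]},\bar u^{[1-\gamma]}\rangle\big).$$
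All three terms are nonnegative. If $t\le s/2$, use the first term alone. Otherwise use the first term together with (12). In both cases
$$\Sigma\gtrsim s^{\gamma+\sigma}\varrho^2. \tag{15}$$

Now let $u\ne v$ be the projections of $\phi,\psi$, ordered so that $\|u\|_1\ge\|v\|_1$, and put $\delta=\|\phi-\psi\|_1$. We have
$$D(u,\phi)\ge\beta s^{\gamma+\sigma}-s^\gamma R^\sigma,\qquad D(\phi,u)\ge(1-\beta)s^{\gamma+\sigma}-R^\gamma s^\sigma .$$
Comparison with an element of $C$ of norm at most $R$ shows that $s\lesssim1$.

*Left projections.* Adding (9) for $u$ and for $v$ gives
$$\Sigma\le\langle\ell u-\ell v,\ell^*\phi-\ell^*\psi\rangle .$$
By (13)–(15),
$$s^\sigma\varrho^{\max\{1,2-2\gamma\}}\lesssim\delta^{\min\{1-\gamma,\sigma\}} .$$
Put $k=\max\{1,2-2\gamma,\sigma\}$. Since $s$ and $\varrho$ are bounded, the left side is $\gtrsim(s\varrho)^k\gtrsim\|u-v\|_1^k$. This gives the exponent $\eta_L$.

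*Right projections.* In the same way, (10) gives $\Sigma\le\langle\ell\phi-\ell\psi,\ell^*u-\ell^*v\rangle$. Hence
$$\|u-v\|_1^{\max\{1,2\gamma\}}\lesssim s^\gamma\varrho^{\max\{1,2\gamma\}}\lesssim\delta^\gamma .$$
This gives the exponent $\eta_R$.

### Optimality

Work in $\mathbb R^4$ with standard basis $b_0,\dots,b_3$, and let $p=1/\gamma$. Consider the compact convex sets
$$\begin{aligned}
K_1&=\{(0,z,0,0):0\le z\le1\},\\
K_2&=\{(0,1+t,1-t,0):0\le t\le\tfrac12\},\\
K_3&=\{(0,z,1+t,1-t):z\ge0,\ z^{p/2}\le t\le\tfrac12\}\qquad(p\ge2).
\end{aligned}$$
Let $x^\varepsilon$ minimise $\Psi(x)-\varepsilon x_1$ on the chosen set, for small $\varepsilon\ge0$. In each case $x^0$ is the point with $t=z=0$.

- On $K_1$ the minimiser has $z=\varepsilon^{\beta/(1-\beta)}$. So $\|\ell^{-1}x^\varepsilon-\ell^{-1}x^0\|_1=\varepsilon^{1/\sigma}$.
- On $K_2$ we have $0\le\Psi-\Psi(x^0)\lesssim t^2$. Compare with a point where $t$ is a small multiple of $\varepsilon$. This shows that the minimiser has $t\gtrsim\varepsilon$.
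- On $K_3$ we have $0\le\Psi-\Psi(x^0)\lesssim t^2+z^p$. Compare with a point where $t=z^{p/2}$ and $z$ is a small multiple of $\varepsilon^{1/(p-1)}$. This shows that the minimiser has $z\gtrsim\varepsilon^{1/(p-1)}$, and hence $t\gtrsim\varepsilon^{p'/2}=\varepsilon^{1/(2-2\gamma)}$.

In the last two cases, $\|\ell^{-1}x^\varepsilon-\ell^{-1}x^0\|_1\ge t$. So for one of the three sets $K$, this displacement is $\gtrsim\varepsilon^{1/k}$.

Let $C=\ell^{-1}K$. Since $K\subset\{x_0=0\}$, the points $\ell^{-1}x^0$ and $\ell^{-1}x^\varepsilon$ are the left projections of $\phi$ and $\psi$ for either choice
$$(\ell^*\phi,\ell^*\psi)=(0,\varepsilon b_1)\qquad\text{or}\qquad(b_0,\,b_0+\varepsilon b_1).$$
These choices give $\delta=\varepsilon^{1/\sigma}$ and $\delta\lesssim\varepsilon^{1/(1-\gamma)}$, respectively. For one of them, $\varepsilon\gtrsim\delta^{\min\{\sigma,1-\gamma\}}$. The displacement is then $\gtrsim\delta^{\eta_L}$ as $\delta\to0$.

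For right projections, use $K_2$ or $K_3$ with $(\Psi^*,p')$ in place of $(\Psi,p)$. Put $C=(\ell^*)^{-1}K$, $\phi=0$ and $\psi=\varepsilon^{1/\gamma}b_1$. The same comparisons give
$$t\gtrsim\varepsilon^{1/\max\{1,2\gamma\}}=\delta^{\eta_R}.$$
Two coordinates of the projection of $\phi$ are equal and positive. In the projection of $\psi$ their ratio is $((1+t)/(1-t))^{p'}\ge1+t$. The two projections therefore differ by $\gtrsim t$ in norm. ∎

## References

[AS1] E. M. Alfsen, F. W. Shultz, *Non-commutative spectral theory for affine function spaces on convex sets*, Mem. Amer. Math. Soc. 172 (1976).

[AS2] E. M. Alfsen, F. W. Shultz, *Geometry of State Spaces of Operator Algebras*, Birkhäuser, 2003.

[Ar] C. Arhancet, *Spectral nonassociative L^p-spaces for JBW\*-algebras*, arXiv:2608.14231.

[Ay] Sh. A. Ayupov, *Extension of traces and type criterions for Jordan algebras of self-adjoint operators*, Math. Z. 181 (1982).

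[BH] H. Barnum, J. Hilgert, *Strongly symmetric spectral convex bodies are Jordan algebra state spaces*, arXiv:1904.03753.

[BMU] H. Barnum, M. P. Müller, C. Ududec, *Higher-order interference and single-system postulates characterizing quantum theory*, arXiv:1403.4147.

[BO] M. A. Berdikulov, S. T. Odilov, *Generalized spin factors*, Uzbek. Mat. Zh. (1995).

[I] B. Iochum, *Non-associative L^p-spaces*, Pacific J. Math. 122 (1986).

[J] A. Jenčová, *Quantum information geometry and non-commutative L_p-spaces*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 8 (2005).

[JP] A. Jenčová, S. Pulmannová, *Geometric and algebraic aspects of spectrality in order unit spaces: a comparison*, J. Math. Anal. Appl. 504 (2021).

[K1] R.-P. Kostecki, *Towards postquantum Vaĭnberg–Brègman relative entropies*, arXiv:1710.01837, version of June 2026.

[K2] R.-P. Kostecki, *Vaĭnberg–Brègman relative entropy and quasinonexpansive operators*, arXiv:2511.14873.

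[N] G. Niestegge, *Conditional probability, three-slit experiments, and the Jordan algebra structure of quantum mechanics*, arXiv:0912.0203.

[Re] E. Resmerita, *On total convexity, Bregman projections and stability in Banach spaces*, J. Convex Anal. 11 (2004).

[Ri] É. Ricard, *Hölder estimates for the noncommutative Mazur maps*, Arch. Math. 104 (2015).

[S] R. D. Sorkin, *Quantum mechanics as quantum measure theory*, Mod. Phys. Lett. A 9 (1994).

[Te] M. Terp, *L^p spaces associated with von Neumann algebras*, Copenhagen University, 1981.

[T1] O. E. Tikhonov, *Spectral expansion with respect to the trace in a space with a basis norm*, Soviet Math. (Iz. VUZ) 35:1 (1991).

[T2] O. E. Tikhonov, *Spectral theory for base norm spaces* (Russian), Konstr. Teor. Funkts. Funkts. Anal. 8 (1992).

[T3] O. E. Tikhonov, *Trace inequalities for spaces in spectral duality*, Studia Math. 104 (1993).
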